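\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathsf e}
\newcommand{\XX}{\widetilde{\mathcal X}}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\newcommand{\D}{\mathbf D}
\newcommand{\wt}{\widetilde}
\newcommand{\weak}{\Rightarrow}
\newcommand{\loc}{\hookrightarrow}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
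\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Occupation measures of L\'evy processes on groups]{Occupation measures of L\'evy processes on groups, compactness and large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukherjee and Varadhan compactified the space of probability measures on $\R^d$ modulo translations and proved a full large deviation principle there for the Brownian occupation measure. The known extensions to random walks need combinations of symmetry, irreducibility, densities and tail bounds. We prove the principle for every L\'evy process and every random walk on every noncompact, locally compact, second countable group, with no assumption on the law. The rate function is the sum of the Donsker--Varadhan functionals of the limiting pieces, subject to an order constraint which disappears in the irreducible case. We deduce this from a stronger principle for the empirical process, whose rate is the specific entropy of the increments. We also treat rescaled walks at all intermediate scales. As an application, we show that mean-field path measures with Kato class interactions never split into several pieces and never lose only a part of their mass.
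\end{abstract}
\maketitle

\section{Motivation and Introduction}

\subsection{Motivation.}
Let $X$ be a process with stationary independent increments, and let
\[
L_t=\frac1t\int_0^t\delta_{X_s}\,\d s .
\]
The theory of Donsker and Varadhan \cite{DV} assigns an exponential cost $I(\mu)$ to the event $L_t\approx\mu$. Since $X$ wanders off, their upper bound holds only for compact sets. This is too little for translation invariant models, such as the path measure with weight $\exp\{t\iint V(x-y)L_t(\d x)L_t(\d y)\}$, where one wants to prove that $L_t$ is close to some translate of an optimizer.

Mukherjee and Varadhan \cite{MV} overcame this for Brownian motion on $\R^d$. They embedded the orbits of probability measures under translations in a compact space $\XX$. A point of $\XX$ is a collection $\xi=\{\wt\alpha_j\}$ of orbits of total mass at most one. It describes widely separated pieces, the remaining mass being spread so thinly that it disappears. Their main theorem \cite[Theorem 4.1]{MV} is a full large deviation principle (LDP) for the orbit $\wt L_t$, with rate function $\sum_jI(\alpha_j)$. It was a key step in the construction of the Pekar process \cite{BKM}.

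The paper \cite{MV} suggests that other processes with independent increments can be treated, and several cases are now known. Erhard and Poisat \cite{EP} handle the pair empirical measure of random walks on $\R^d$, and certain rescaled walks. They assume a density with respect to a reference measure, irreducibility, and a tail bound confining the walk to a ball of subexponential radius. Erhard, Franco and Santana \cite{EFS} handle symmetric irreducible continuous-time walks on $\Z^d$ under a similar tail bound, and they expect symmetry to be unnecessary. Mukherjee \cite{M} and Park \cite{Park} treat several independent Brownian motions.

We remove all assumptions on the process. Let $X$ be any L\'evy process or random walk on a locally compact group $G$, and let $S$ be the closure of the set of points that $X$ can reach. Call a measure \emph{ordered} if $x^{-1}y\in S$ or $y^{-1}x\in S$ for any two points $x,y$ of its support. If $S$ is not compact, Theorem \ref{main} says that $\wt L_t$ satisfies the full LDP in $\XX$ with rate function
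\begin{equation}\label{rate}
\wt I(\xi)=\begin{cases}\sum_j I(\alpha_j)&\text{if every $\alpha_j$ is ordered,}\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
If $S$ is compact, $\xi$ must in addition be a single orbit of mass one. When $S=G$ every measure is ordered. So the theorem contains that of \cite{MV}, and it confirms the expectation of \cite{EFS}. Theorem \ref{process} strengthens it to the level of the empirical process.

\subsection{Working with the increments: the central idea.}
Both halves of the Brownian proof break down in this generality. The upper bound in \cite{MV} sums over the possible locations of the pieces. There are too many of them if the tails are very heavy or the group grows exponentially. The lower bound imitates the disappearing mass by a widely spread probability measure of small cost. In the presence of a drift, or on a free group, no such measure exists.

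We attach to each visited point the future increments of the path, as a \emph{mark}. The marks are independent of the location and obey a Sanov type bound. In the limit each piece becomes a stationary process. The increment laws of the pieces add up to at most the limit law of all the marks. Specific entropy is additive, and this gives the upper bound without any sum over locations. For the lower bound, each ergodic component of a piece is realized by a long path that nearly closes up, and we visit the components in the order prescribed by $S$. The disappearing mass is produced separately, by a random walk built from long blocks.

Several ingredients come from earlier work. The extraction of pieces in Section \ref{S3} is that of \cite{MV}, a form of concentration compactness \cite{Lions}. Other metrics on $\XX$ appear in \cite{BC,BS}; ours is analysed by rooting at a typical point, as in local weak convergence \cite{BeS}. A path-level use of the compactification, for Brownian increments, appears in the work on the polaron \cite{MV2}, and our upper bound is in its spirit. The entropy arguments follow \cite{DV,DE}. That reducibility imposes an order constraint is known for weak LDPs of Markov chains; see Daures \cite{Da1,Da2}.

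Section \ref{S2} collects facts on measures with marks, and Section \ref{S3} constructs the compactification. Section \ref{S4} proves the large deviation principles and extends them to rescaled walks, pair measures and several paths. Section \ref{S5} contains the application to path measures.

\section{Topologies on measures with marks}\label{S2}

Throughout, $G$ is a noncompact, locally compact, second countable group with identity $\id$. (A compact group $K$ can be placed inside $K\times\Z$.) We fix a compatible left invariant metric $\dist$ whose closed balls $B_r$ around $\id$ are compact \cite{St}. Let $M$ be a Polish space of marks, and let $G$ act on $E=G\times M$ by $g(x,m)=(gx,m)$. Distances between points of $E$ refer to the first coordinate. For a finite measure $Q$ on $E$ we write $|Q|$ for its mass, $Q^G$ and $Q^\circ$ for its marginals on $G$ and $M$, and $\wt Q=\{gQ:g\in G\}$ for its orbit. In this section and the next, all measures have mass at most one.

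\subsection{Weak and local convergence.}
Weak convergence is written $\weak$ and is metrized by the bounded Lipschitz norm $\|\cdot\|$. We write $\mu_n\loc Q$ if $\int F\,\d\mu_n\to\int F\,\d Q$ for all bounded continuous $F$ vanishing outside some $B_r\times M$. If also $|\mu_n|\to|Q|$, then $\mu_n\weak Q$. Put
\[
c_r(\beta)=\sup_{x\in G}\beta^G(xB_r).
\]
As in \cite{MV}, a sequence $(\beta_n)$ \emph{totally disintegrates} if $c_r(\beta_n)\to0$ for every $r$. Two sequences are \emph{widely separated} if $(\alpha_n\otimes\beta_n)\{\dist\le r\}\to0$ for every $r$. Clearly
\begin{equation}\label{conc}
(\alpha\otimes\beta)\{\dist\le r\}\le c_r(\beta),\qquad c_r(\beta)^2\le(\beta\otimes\beta)\{\dist\le 2r\}.
\end{equation}

\begin{lemma}\label{split}
Suppose $(\mu_n^\circ)$ is tight. Along a subsequence, $\mu_n\loc Q$ for some $Q$, and $\mu_n=\alpha_n+\beta_n$ with $\alpha_n\weak Q$ and with $(\alpha_n)$, $(\beta_n)$ widely separated.
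\end{lemma}

\begin{proof}
Prokhorov's theorem, applied after cutting off to each $B_r\times M$, gives $Q$. Let $\alpha_n$ be the restriction of $\mu_n$ to $B_{r_n}\times M$, where $r_n\to\infty$ so slowly that $|\alpha_n|\to|Q|$. Then $\alpha_n\weak Q$. Moreover $(\alpha_n\otimes\beta_n)\{\dist\le r\}\le\alpha_n^G(B_R^c)+\beta_n^G(B_{R+r})$. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{The space of test functions.}
For $k\ge2$ let $\mathcal F_k$ be the set of bounded continuous $f:E^k\to\R$ that are invariant under the diagonal action of $G$ and tend to $0$ uniformly as the diameter of the $k$ points tends to infinity. Let $\mathcal F=\bigcup_k\mathcal F_k$ and $\Lambda(f,Q)=\int f\,\d Q^{\otimes k}$. This depends only on $\wt Q$.

\begin{lemma}\label{test}
Let $f\in\mathcal F$.
\begin{enumerate}
\item[(i)] If $(\alpha_n)$, $(\beta_n)$ are widely separated, then $\Lambda(f,\alpha_n+\beta_n)-\Lambda(f,\alpha_n)-\Lambda(f,\beta_n)\to0$.
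\item[(ii)] $\limsup_n|\Lambda(f,\beta_n)|\le\|f\|_\infty\sup_r\limsup_nc_r(\beta_n)$.
\item[(iii)] Let $\mu_n=\sum_{j\le J}b_{n,j}\alpha_{n,j}+\gamma_n$, where $\alpha_{n,j}\weak Q_j$, $\dist(b_{n,i},b_{n,j})\to\infty$ for $i\ne j$, and $(\gamma_n)$ totally disintegrates. Then $\Lambda(f,\mu_n)\to\sum_j\Lambda(f,Q_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta(r)$ be the supremum of $|f|$ over configurations of diameter larger than $r$. Each mixed term in $(\alpha_n+\beta_n)^{\otimes k}$ contributes at most $\|f\|_\infty(\alpha_n\otimes\beta_n)\{\dist\le r\}+\delta(r)$. Similarly $|\Lambda(f,\beta_n)|\le\|f\|_\infty c_r(\beta_n)+\delta(r)$. This proves (i) and (ii). In (iii) the summands are pairwise widely separated, by tightness and \eqref{conc}.
\end{proof}

\section{Compactification: the space $\XX(M)$}\label{S3}

\subsection{The space and its metric.}
Let $\XX(M)$ be the set of pairs
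\[
\zeta=(\{\wt Q_j\},\nu),\qquad \nu\in\MM_1(M),\qquad\sum_jQ_j^\circ\le\nu .
\]
Here $\{\wt Q_j\}$ is an empty, finite or countable collection, with multiplicities, of orbits of nonzero measures on $E$. We call the $Q_j$ the \emph{pieces} of $\zeta$. The difference $\nu-\sum_jQ_j^\circ$ records the marks of the mass that has disappeared. The orbit of $\mu\in\MM_1(E)$ is identified with $(\{\wt\mu\},\mu^\circ)$. If $M$ is a point we drop $\nu$ and write $\XX$. Set $\Lambda(f,\zeta)=\sum_j\Lambda(f,Q_j)$.

Fix a countable family $\Phi$ of continuous functions $E\to[-1,1]$, each vanishing outside some $B_r\times M$, that separates finite measures. Enumerate as $f_1,f_2,\dots$ the functions
\[
f(z_1,\dots,z_k)=\prod_{i=2}^k\varphi_i(x_1^{-1}z_i),\qquad k\ge2,\quad\varphi_i\in\Phi,\quad z_1=(x_1,m_1).
\]
They belong to $\mathcal F$. Define
\[
\D(\zeta,\zeta')=\|\nu-\nu'\|+\sum_{l\ge1}2^{-l}\,|\Lambda(f_l,\zeta)-\Lambda(f_l,\zeta')| .
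\]

\begin{theorem}
$\D$ is a metric on $\XX(M)$.
\end{theorem}

\begin{proof}
We must recover the pieces from the numbers $\Lambda(f_l,\zeta)$. The map $\iota(Q)=(\int\varphi\,\d Q)_{\varphi\in\Phi}$ is injective and takes values in the compact cube $[-1,1]^\Phi$. On this cube consider the probability measure
\[
\Pi=\sum_j\int Q_j^G(\d x)\,\delta_{\iota(x^{-1}Q_j)}+\Big(1-\sum_j|Q_j|\Big)\delta_0 .
\]
Its mixed moments are the numbers $\Lambda(f_l,\zeta)$, so these determine $\Pi$. For $Q\neq0$ the set $\iota(\wt Q)$ is $\sigma$-compact, and distinct orbits give disjoint sets. Hence $\Pi(\iota(\wt Q))$ equals $|Q|$ times the multiplicity of $\wt Q$ in $\zeta$.
\end{proof}

\subsection{Compactness.}

\begin{theorem}\label{compact}
\begin{enumerate}
\item[(i)] Let $\mu_n\in\MM_1(E)$ and $\mu_n^\circ\weak\nu$. There are a subsequence, a point $\zeta=(\{\wt Q_j\},\nu)$ and elements $a_{n,j}\in G$ such that $a_{n,j}^{-1}\mu_n\loc Q_j$ for every $j$, and $\Lambda(f,\mu_n)\to\Lambda(f,\zeta)$ for every $f\in\mathcal F$.
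\item[(ii)] The orbits of probability measures are dense in $\XX(M)$. Every $\Lambda(f,\cdot)$, $f\in\mathcal F$, is continuous. The space $\XX$ is compact.
\item[(iii)] For probability measures, $\D(\wt\mu_n,\wt\mu)\to0$ if and only if $a_n\mu_n\weak\mu$ for some $a_n\in G$.
\end{enumerate}
\end{theorem}

By (ii), for $G=\R^d$ the space $\XX$ has exactly the topology of \cite{MV}.

\begin{proof}
(i) Put $\beta_n^0=\mu_n$. Given $\beta_n^{j-1}$, pass to a subsequence along which $c_r(\beta_n^{j-1})$ converges for all integers $r$, and let $q_j$ be the supremum of the limits. If $q_j=0$, stop. Otherwise choose $r$ and $a_{n,j}$ with $\beta_n^{j-1}(a_{n,j}B_r\times M)>q_j/2$ for large $n$. Lemma \ref{split} gives a further subsequence and a widely separated decomposition $\beta_n^{j-1}=\alpha_n^j+\beta_n^j$ with
\[
a_{n,j}^{-1}\beta_n^{j-1}\loc Q_j,\qquad a_{n,j}^{-1}\alpha_n^j\weak Q_j,\qquad |Q_j|\ge q_j/2 .
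\]
Take a diagonal subsequence. Since $\sum_{i\le j}\alpha_n^i\le\mu_n$, we have $\sum_jQ_j^\circ\le\nu$. In particular $q_j\to0$ if the procedure never stops. By Lemma \ref{test},
\[
\limsup_n\Big|\Lambda(f,\mu_n)-\sum_{i\le j}\Lambda(f,Q_i)\Big|\le\|f\|_\infty\,q_{j+1},
\]
so $\Lambda(f,\mu_n)\to\Lambda(f,\zeta)$. For $i<j$ the sequence $\alpha_n^i$ is widely separated from $\alpha_n^j\le\beta_n^i$. Hence $\dist(a_{n,i},a_{n,j})\to\infty$ and $a_{n,j}^{-1}\alpha_n^i\loc0$. This gives $a_{n,j}^{-1}\mu_n\loc Q_j$.

(ii) Given $\zeta$ and $J$, choose points $b_{n,j}$ and $g_{n,i}$ at mutual distances at least $n$, and put
\[
\mu_n=\sum_{j\le J}b_{n,j}Q_j+\frac1n\sum_{i\le n}\delta_{g_{n,i}}\otimes\Big(\nu-\sum_{j\le J}Q_j^\circ\Big).
\]
Then $\mu_n^\circ=\nu$. By Lemma \ref{test}(iii), $\Lambda(f,\mu_n)\to\Lambda(f,\zeta)$ for all $f$ as $n\to\infty$ and then $J\to\infty$. This proves density. Now fix $f$, and let $\zeta_n$ be a sequence whose second components $\nu_n$ converge. Choose $\mu_n$ with $\mu_n^\circ=\nu_n$ and $\D(\wt\mu_n,\zeta_n)+|\Lambda(f,\mu_n)-\Lambda(f,\zeta_n)|<1/n$. By (i), along a subsequence $\zeta_n\to\zeta$ and $\Lambda(f,\zeta_n)\to\Lambda(f,\zeta)$ for some $\zeta$. Continuity and compactness follow.

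(iii) Sufficiency is clear. Conversely, by (i) every subsequence has a further subsequence along which translates of $\mu_n$ converge locally, hence weakly, to $\mu$. So $\inf_a\|a\mu_n-\mu\|\to0$.
\end{proof}

\section{Large deviation principles in the compactification}\label{S4}

\subsection{The setting and the main theorems.}
The time set $\T$ is $[0,\infty)$ or $\Z_+$. In the second case, time integrals are sums over half-open intervals and times are rounded to integers. Let $\Omega$ be the Skorokhod space of c\`adl\`ag paths in $G$, or $G^{\Z_+}$. Denote by $X$ the coordinate process, by $(\GG_T)$ its filtration, and by $X^T$ the path stopped at $T$. We use a complete metric on $\Omega$ in which paths that agree on $[0,T]$ are within distance $e^{-T}$ \cite[Section 3.5]{EK}.

Let $\Omega_0=\{\omega:\omega_0=\id\}$, and identify $\Omega$ with $G\times\Omega_0$ through $\omega\mapsto(\omega_0,\omega_0^{-1}\omega)$. Thus for a measure $Q$ on $\Omega$, $Q^G$ is the law of the starting point and $Q^\circ$ is the law of the increments. There are two shifts,
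\[
\theta_s\omega=\omega_{s+\cdot},\qquad\vartheta_s\omega=\omega_s^{-1}\theta_s\omega .
\]
A measure on $\Omega$ is \emph{stationary} if it is preserved by all $\theta_s$. A measure on $\Omega_0$ is \emph{invariant} if it is preserved by all $\vartheta_s$. If $Q$ is stationary, $Q^\circ$ is invariant.

Let $\P$ be any law on $\Omega_0$ under which $\vartheta_sX$ is independent of $\GG_s$ and has law $\P$, for every $s$. This is an arbitrary L\'evy process or random walk. Write $\pi_t$ for the law of $X_t$, and $\P_\mu$ for the law of $xX$ with an independent $x\sim\mu$. The \emph{empirical process} is
\[
R_t=\frac1t\int_0^t\delta_{\theta_sX}\,\d s,\qquad\text{so that}\qquad R_t^G=L_t,\quad R_t^\circ=\frac1t\int_0^t\delta_{\vartheta_sX}\,\d s .
\]
Changing the path after time $t$ changes $R_t$ and $R_t^\circ$ by at most $1/t$ in norm.

The set $S=\overline{\bigcup_t\supp\pi_t}$ is a closed semigroup containing $\id$. Write $x\preceq y$ if $x^{-1}y\in S$. This is a closed, left invariant preorder, and almost surely $X_s\preceq X_u$ for all $s\le u$. A measure on $G$ is \emph{ordered} if any two points of its support are comparable. A point $\{\wt\alpha_j\}\in\XX$ is \emph{admissible} if every $\alpha_j$ is ordered and, in case $S$ is compact, it is a single orbit of mass one.

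Let $P_tv(x)=\E v(xX_t)$. In continuous time this is a strongly continuous semigroup on $C_0(G)$; let $\mathcal L$ be its generator. The Donsker--Varadhan functional is
\[
I(\alpha)=\sup_v\int\phi_v\,\d\alpha,\qquad
\phi_v=\begin{cases}-\mathcal Lv/v&\text{if }\T=[0,\infty),\\ \log(v/P_1v)&\text{if }\T=\Z_+.\end{cases}
\]
The supremum is over positive $v$ with $v-1\in C_0(G)$, and in continuous time $v-1$ must lie in the domain of $\mathcal L$. The functional $I$ is left invariant and homogeneous of degree one. By an LDP we mean the lower bound for open sets and the upper bound for closed sets, with a rate function whose level sets are compact.

\begin{theorem}\label{main}
The orbits $\wt L_t$ satisfy the LDP in the compact space $\XX$ with speed $t$ and rate function
\[
\wt I(\xi)=\sum_jI(\alpha_j)\ \text{ if $\xi=\{\wt\alpha_j\}$ is admissible},\qquad\wt I(\xi)=\infty\ \text{ otherwise}.
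\]
\end{theorem}

For $\nu\in\MM_1(\Omega_0)$ let $H_T(\nu)$ be the relative entropy $\Ent(\nu|\P)$ computed on $\GG_T$. For invariant $\nu$ put $H(\nu)=\sup_{T>0}H_T(\nu)/T$, and extend $H$ homogeneously to finite invariant measures.

\begin{theorem}\label{process}
The orbits $\wt R_t$ satisfy the LDP in $\XX(\Omega_0)$ with speed $t$ and the following rate function $\wt H$. For $\zeta=(\{\wt Q_j\},\nu)$ we have $\wt H(\zeta)=H(\nu)$ if $\nu$ is invariant, every $Q_j$ is stationary, and the orbits of the $Q_j^G$ form an admissible collection. Otherwise $\wt H(\zeta)=\infty$.
\end{theorem}

\begin{remark}
The order constraint is not implied by the finiteness of $I$. For the walk on $\Z^2$ that jumps by $(1,0)$ or $(0,1)$ at total rate one, $I\le1$ on $\MM_1(\Z^2)$. But $\frac12(\delta_{(1,0)}+\delta_{(0,1)})$ is not ordered, so its rate is infinite.
\end{remark}

\subsection{Entropy.}
We use standard properties of relative entropy \cite{DE}. It is jointly convex and jointly lower semicontinuous, it is superadditive when the reference measure is a product, and
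\begin{equation}\label{ent}
\int Z\,\d\nu\le\Ent(\nu|\lambda)+\log\int e^Z\d\lambda,\qquad\nu(A)\log\frac1{\lambda(A)}\le\Ent(\nu|\lambda)+\log2 .
\end{equation}
The second inequality, applied to stopped paths, gives a tightness criterion: a family of laws on $\Omega$ is tight if, on each $\GG_T$, its entropies relative to a tight family are bounded. Superadditivity gives $H_{s+T}(\nu)\ge H_s(\nu)+H_T(\vartheta_s\nu)$. Hence $H(\nu)=\lim_TH_T(\nu)/T$ for invariant probability measures.

In continuous time, call $T>0$ a \emph{fixed jump} of a finite measure if it charges the paths that jump at $T$. There are at most countably many fixed jumps, so an invariant measure has none. At any other time, stopping and shifting are almost everywhere continuous.

\begin{lemma}\label{H}
On finite invariant measures, $H$ is lower semicontinuous and countably additive. If $\Gamma$ is a probability measure on the invariant probability measures, with barycenter $\bar\nu$, then $\int H\,\d\Gamma\le H(\bar\nu)$.
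\end{lemma}

\begin{proof}
In the absence of fixed jumps each $H_T$ is lower semicontinuous, hence so is $H$. For a mixture of two laws,
\[
H_T\big(w\nu+(1-w)\nu'\big)\le wH_T(\nu)+(1-w)H_T(\nu')\le H_T\big(w\nu+(1-w)\nu'\big)+\log2 .
\]
So $H$ is finitely additive. Positivity and lower semicontinuity then give countable additivity. For the last claim, partition $\MM_1(\Omega_0)$ into countably many Borel cells $C$ of diameter at most $\eps$. For cells of positive measure let $\nu_C$ be the barycenter of $\Gamma(\cdot\,|\,C)$. Then $H(\bar\nu)=\sum_C\Gamma(C)H(\nu_C)$, and $\nu_C$ is within $\eps$ of each point of $C$. Let $\eps\to0$ and use lower semicontinuity and Fatou's lemma.
\end{proof}

\subsection{The lower bound.}
We begin with a classical consequence of the maximum principle.

\begin{lemma}\label{escape}
Suppose $S$ is not compact, $T>0$, and $\eta\in\MM_1(G)$ satisfies $\supp\eta\supset\supp\pi_T$. Then no nonzero finite measure $\lambda$ satisfies $\lambda*\eta=\lambda$, and $\frac1n\sum_{k<n}\eta^{*k}\to0$ vaguely.
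\end{lemma}

\begin{proof}
Suppose $\lambda*\eta=\lambda\ne0$. Take $0\le\varphi\in C_c(G)$ with $\int\varphi\,\d\lambda>0$. The function $F(x)=\int\varphi(yx)\lambda(\d y)$ lies in $C_0(G)$ and satisfies $F(x)=\int F(zx)\eta(\d z)$. So the compact set $C$ on which $F$ is maximal satisfies $(\supp\eta)C\subset C$. Therefore $\supp\pi_{kT}\subset CC^{-1}$ for all $k$. Choose a compact $K$ with $\pi_s(K)>0$ for all $s\le T$. If $t\le kT\le t+T$, then $\pi_t*\pi_{kT-t}=\pi_{kT}$ gives $\supp\pi_t\subset CC^{-1}K^{-1}$. Thus $S$ is compact, a contradiction. The second claim follows because every vague limit point $\lambda$ of the averages satisfies $\lambda*\eta=\lambda$.
\end{proof}

A \emph{strategy} of duration $w$ and cost $c$ is a family of times $u_t\in\T$ and events $A_t\in\GG_{u_t}$ such that
\[
u_t/t\to w,\qquad\liminf_{t\to\infty}\frac1t\log\P(A_t)\ge-c .
\]
Limits \emph{along} a strategy are uniform over the paths in $A_t$. Two strategies can be run one after the other, using the events $A_t\cap\vartheta_{u_t}^{-1}A_t'$. Durations and costs then add.

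\begin{lemma}\label{strat}
Let $w>0$.
\begin{enumerate}
\item[(a)] For $g\in S$ there is a strategy of duration and cost $0$ along which $X_{u_t}\to g$.
\item[(b)] Let $Q$ be an ergodic stationary probability measure with $H(Q^\circ)<\infty$, and let $x\in\supp Q^G$. There is a strategy of duration $w$ and cost $wH(Q^\circ)$ along which $X_{u_t}\to\id$ and $R_{u_t}(xX)\weak Q$.
\item[(c)] Let $S$ be noncompact and let $\nu$ be an invariant probability measure with $H(\nu)<\infty$. There is a strategy of duration $w$ and cost $wH(\nu)$ along which $R^\circ_{u_t}\weak\nu$ and $L_{u_t}$ totally disintegrates.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $w=1$. It suffices to achieve each goal with an arbitrary accuracy $\eps>0$, since we can then let $\eps\to0$ slowly as $t\to\infty$.

(a) By the definition of $S$, there is a fixed $u$ with $\P(\dist(X_u,g)<\eps)>0$.

(b) Consider the event
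\[
A(u,\eps)=\big\{\dist(X_u,\id)<\eps,\ \|R_u(xX^u)-Q\|<\eps\big\}\in\GG_u .
\]
The action of $G$ on $\MM_1(\Omega)$ is jointly continuous. So there are $\eps'>0$ and an open ball $B$ around $x$, of diameter less than $\eps$, such that $\|xy^{-1}Q'-Q\|<\eps/2$ whenever $y\in B$ and $\|Q'-Q\|<\eps'$. By the ergodic theorem and stationarity, the following holds with $Q$-probability tending to one: $\|R_t-Q\|<\eps'/2$, and the path spends time at least $1$ in $B$ during each of the intervals $[0,\sqrt t]$ and $[t,t+\sqrt t]$.

Take such a path $\omega$, and times $\sigma,\tau$ in the respective intervals with $\omega_\sigma,\omega_\tau\in B$. The measure $R_{\tau-\sigma}(\theta_\sigma\omega)$ is within $O(t^{-1/2})$ of $R_t(\omega)$, and $x\vartheta_\sigma\omega=x\omega_\sigma^{-1}\theta_\sigma\omega$. Hence $\vartheta_\sigma\omega\in A(\tau-\sigma,\eps)$ once $t$ is large. The variable
\[
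N_t=\int_0^{\sqrt t}\d\sigma\int_t^{t+\sqrt t}\d\tau\ \mathbf 1\{\vartheta_\sigma X\in A(\tau-\sigma,\eps)\}
\]
depends only on the increments up to time $t+\sqrt t$, and we have shown that $Q^\circ(N_t\ge1)\to1$. By \eqref{ent} and Markov's inequality,
\[
e^{-t(H(Q^\circ)+o(1))}\le\P(N_t\ge1)\le\E N_t\le(\sqrt t+1)^2\sup_{|u-t|\le\sqrt t}\P(A(u,\eps)).
\]
Choose $u_t$ to attain the supremum up to a factor $2$.

(c) Consider the event
\[
C(u,\eps)=\big\{\|R^\circ_u(X^u)-\nu\|<\eps,\ c_{1/\eps}(L_u)<\eps\big\}\in\GG_u .
\]
For a large integer $T$, let $\nu_T$ be the law of a path made of independent blocks of length $T$, each with the law of $(1-1/T)\nu+\P/T$ on $\GG_T$. By convexity $H_u(\nu_T)\le(u+T)H(\nu)$. By \eqref{ent} it is enough to show that $\nu_T(C(u,\eps))\to1$ as $u\to\infty$, for some $T$.

By the ergodic theorem for $\vartheta_T$, we have $R_u^\circ\weak\bar\nu_T=\frac1T\int_0^T\vartheta_s\nu_T\,\d s$ almost surely under $\nu_T$. On $\GG_\ell$ the laws $\bar\nu_T$ and $\nu$ differ by $O((\ell+1)/T)$ in total variation. So we can fix $T$ with $\|\bar\nu_T-\nu\|<\eps$.

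The law $\eta$ of $X_T$ under $\nu_T$ dominates $\pi_T/T$. Given $\delta>0$, choose a compact $K$ that contains the path of a block with probability at least $1-\delta$. If the times $s$ and $s'$ lie in blocks $i<j$, then
\[
\nu_T\big(\dist(X_s,X_{s'})\le r\big)\le2\delta+\eta^{*(j-i-1)}(K^{-1}KB_rK^{-1}).
\]
By Lemma \ref{escape}, $(L_u\otimes L_u)\{\dist\le r\}\to0$ in mean for every $r$. By \eqref{conc}, $c_{1/\eps}(L_u)\to0$ in probability.
\end{proof}

\begin{prop}[Lower bound]\label{lower}
For every $\zeta\in\XX(\Omega_0)$ and every neighborhood $U$ of $\zeta$,
\[
\liminf_{t\to\infty}\frac1t\log\P(\wt R_t\in U)\ge-\wt H(\zeta).
\]
\end{prop}

\begin{proof}
Say that $\zeta$ is attained at cost $c$ if this bound holds, for all $U$, with $c$ in place of $\wt H(\zeta)$. The set of such pairs $(\zeta,c)$ is closed.

\textbf{Step 1.} Let $Q=\sum_{i=1}^lw_iQ_i$, where $w_i>0$ and the $Q_i$ are ergodic stationary probability measures with $H(Q_i^\circ)<\infty$. Suppose there are points $x_i\in\supp Q_i^G$ with $\id=x_0\preceq x_1\preceq\dots\preceq x_l$. Let $\nu_0$ be invariant, of mass $w_0=1-|Q|$, with $H(\nu_0)<\infty$. If $S$ is compact, assume $w_0=0$.

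For $i=1,\dots,l$ in turn, run strategy (a) for $x_{i-1}^{-1}x_i$ and then strategy (b) for $(Q_i,x_i)$ with duration $w_i$. If $w_0>0$, finish with strategy (c) for $\nu_0/w_0$ with duration $w_0$. The total duration is $1$, and by Lemma \ref{H} the total cost is $H(Q^\circ+\nu_0)$. The position at the start of the $i$-th strategy of type (b) tends to $x_i$. So along the combined strategy, up to an error that vanishes in total variation,
\begin{equation}\label{step1}
R_t=\alpha_t+\gamma_t,\qquad\alpha_t\weak Q,\qquad\gamma_t^\circ\weak\nu_0,\qquad(\gamma_t)\text{ totally disintegrates}.
\end{equation}
By Lemma \ref{test}(iii), the point $(\{\wt Q\},Q^\circ+\nu_0)$ is attained at cost $H(Q^\circ+\nu_0)$. (If $l=0$, the collection is empty.)

\textbf{Step 2.} Let $\zeta=(\{\wt Q_j\},\nu)$ have $\wt H(\zeta)<\infty$. Keeping $\nu$ and only the first $J$ pieces gives points that converge to $\zeta$ and have the same rate. So assume there are $J<\infty$ pieces. The measure $\nu_0=\nu-\sum_jQ_j^\circ$ is invariant, and $H(\nu)=H(\nu_0)+\sum_jH(Q_j^\circ)$.

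Sample $n$ independent components from the ergodic decomposition of $Q_j/|Q_j|$, and give each the weight $|Q_j|/n$. By the law of large numbers and Lemma \ref{H}, their sum $Q_{j,n}$ almost surely satisfies
\[
Q_{j,n}\weak Q_j,\qquad\limsup_nH(Q_{j,n}^\circ)\le H(Q_j^\circ),\qquad\supp Q_{j,n}^G\subset\supp Q_j^G .
\]
By closedness we may therefore assume that each $Q_j$ is a finite combination of ergodic measures, with $Q_j^G$ ordered. Pick a point in the support of the position marginal of each component, and number the components so that these points satisfy $x_{j,1}\preceq\dots\preceq x_{j,l_j}$.

Define $b_j\in G$ by $b_1x_{1,1}=\id$ and $b_{j+1}x_{j+1,1}=b_jx_{j,l_j}g_j$, with $g_j\in S$. The points $b_jx_{j,i}$ then increase in lexicographic order, so Step 1 applies to $Q=\sum_jb_jQ_j$. If $J\ge2$ then $S$ is not compact, and the $g_j$ can be chosen successively to make the $b_j$ arbitrarily far apart. By Lemma \ref{test}(iii), $(\{\wt Q\},\nu)$ then converges to $\zeta$. All these points are attained at cost $H(\nu)$, hence so is $\zeta$.
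\end{proof}

\subsection{The upper bound.}

\begin{lemma}\label{stat}
Let $t_n\to\infty$ and $\omega_n\in\Omega_0$. If $a_nR_{t_n}(\omega_n)\loc Q$ for some $a_n\in G$, then $Q$ is stationary. If $R_{t_n}^\circ(\omega_n)\weak\nu$, then $\nu$ is invariant.
\end{lemma}

\begin{proof}
Put $Q_n=a_nR_{t_n}(\omega_n)$. Then $\theta_sQ_n-Q_n\to0$ in total variation. Let $s$ not be a fixed jump of $Q$. Let $F\ge0$ be bounded, continuous and zero outside some $B_r\times\Omega_0$, and let $\chi\in C_c(G)$ with $0\le\chi\le1$. Then
\[
\int\chi(\omega_0)F(\theta_s\omega)\,\d Q=\lim_n\int\chi(\omega_0)F(\theta_s\omega)\,\d Q_n\le\lim_n\int F\,\d Q_n=\int F\,\d Q .
\]
Letting $\chi\uparrow1$ gives $\theta_sQ\le Q$. The masses agree, so equality holds. Every positive time is a sum of two such values of $s$. The proof for $\nu$ is the same, without the cutoff.
\end{proof}

\begin{prop}[Upper bound]\label{upper}
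Let $t_n\to\infty$, and let $A_n$ be events with $\P(A_n)\ge e^{-t_n(c+o(1))}$, where $c<\infty$. Along a subsequence there are paths $\omega_n\in A_n$ such that $\wt R_{t_n}(\omega_n)$ converges to a point $\zeta$ with $\wt H(\zeta)\le c$.
\end{prop}

\begin{proof}
We may assume that every path in $A_n$ satisfies $\omega_s\preceq\omega_u$ for $s\le u$.

\textbf{Step 1: the increments.} Let $\Q_n=\P(\cdot\,|A_n)$, so that $\Ent(\Q_n|\P)=-\log\P(A_n)$. Let $\bar\nu_n=\frac1{t_n}\int_0^{t_n}\vartheta_s\Q_n\,\d s$ be the mean of $R^\circ_{t_n}$ under $\Q_n$. By convexity and superadditivity,
\begin{equation}\label{avg}
H_T(\bar\nu_n)\le\frac1{t_n}\int_0^T\sum_{k\ge0}H_T(\vartheta_{s+kT}\Q_n)\,\d s\le\frac T{t_n}\Ent(\Q_n|\P)\le T(c+o(1)).
\end{equation}
So $(\bar\nu_n)$ is tight, and hence so are the laws of the random measures $R^\circ_{t_n}$ under $\Q_n$. Along a subsequence these laws converge to some $\Gamma$, whose barycenter is $\bar\nu=\lim\bar\nu_n$.

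Every point of $\supp\Gamma$ is a limit of measures $R^\circ_{t_n}(\omega_n)$ with $\omega_n\in A_n$, and is invariant by Lemma \ref{stat}. Thus $\bar\nu$ is invariant, and \eqref{avg} gives $H(\bar\nu)\le c$. By Lemma \ref{H}, some $\nu\in\supp\Gamma$ has $H(\nu)\le c$. Choose $\omega_n\in A_n$ with $R^\circ_{t_n}(\omega_n)\weak\nu$.

\textbf{Step 2: the pieces.} By Theorem \ref{compact}(i), along a further subsequence $\wt R_{t_n}(\omega_n)\to\zeta=(\{\wt Q_j\},\nu)$ and $a_{n,j}^{-1}R_{t_n}(\omega_n)\loc Q_j$. Each $Q_j$ is stationary by Lemma \ref{stat}. Any two points of $\supp Q_j^G$ are limits of points on the path $a_{n,j}^{-1}\omega_n$. They are comparable because $\preceq$ is closed and left invariant. If $S$ is compact, then $L_{t_n}$ is supported in $S$ and $(R_{t_n}(\omega_n))$ is tight, so $\zeta$ is a single orbit of mass one. In all cases $\wt H(\zeta)=H(\nu)\le c$.
\end{proof}

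\begin{proof}[Proof of Theorem \ref{process}]
The lower bound is Proposition \ref{lower}. Let $F$ be closed and suppose that $\limsup\frac1t\log\P(\wt R_t\in F)=-c>-\infty$. Proposition \ref{upper}, with $A_n=\{\wt R_{t_n}\in F\}$ and suitable $t_n$, gives $\zeta\in F$ with $\wt H(\zeta)\le c$. This is the upper bound.

Finally let $\wt H(\zeta_n)\le c$. By Proposition \ref{lower} there are $t_n\to\infty$ such that the events $A_n=\{\D(\wt R_{t_n},\zeta_n)<1/n\}$ have probability at least $e^{-t_n(c+1/n)}$. By Proposition \ref{upper}, a subsequence of $(\zeta_n)$ converges to a point with $\wt H\le c$. So the level sets are compact.
\end{proof}

\subsection{Identification of the rate function.}
The next lemma is a version of the contraction principle of \cite{DV}. We prove it because $H(Q^\circ)$ does not see the starting point.

\begin{lemma}\label{contr}
Let $\mu\in\MM_1(G)$.
\begin{enumerate}
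\item[(i)] If $Q$ is stationary and $Q^G=\mu$, then $H(Q^\circ)\ge I(\mu)$.
\item[(ii)] If $I(\mu)<\infty$, there is a stationary $Q$ with $Q^G=\mu$ such that $\Ent(Q|\P_\mu)\le TI(\mu)$ on $\GG_T$ for all integers $T$. In particular $H(Q^\circ)=I(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $v$ as in the definition of $I$, and let $\phi=\phi_v\in C_0(G)$. The process $v(xX_T)\exp\int_0^T\phi(xX_s)\,\d s$ is a $\P$-martingale. Hence
\[
\E\exp\int_0^T\phi(xX_s)\,\d s\le C:=\sup v/\inf v\qquad\text{for all }x,T .
\]
Given $\eps>0$, take a compact $K$ with $\mu(K^c)<\eps$. There is a finite set $F\subset G$ such that each $y\in K$ has some $x\in F$ with $\sup_z|\phi(yz)-\phi(xz)|\le\eps$. Define $Z=\max_{x\in F}\int_0^T\phi(xX_s)\,\d s$ on $\Omega_0$. By stationarity and \eqref{ent},
\[
T\int\phi\,\d\mu-\eps T(1+2\|\phi\|_\infty)\le\int Z\,\d Q^\circ\le H_T(Q^\circ)+\log(C\,\#F).
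\]
Divide by $T$, and let $T\to\infty$ and then $\eps\to0$.

(ii) Let $h=1$ in discrete time and $h=2^{-k}$ in continuous time. We claim that
\begin{equation}\label{Ih}
\int(f-\log P_he^f)\,\d\mu\le hI(\mu)\qquad\text{for all }f\in C_0(G).
\end{equation}
In discrete time this is the definition of $I$. In continuous time, integrate the inequality $\frac{\d}{\d s}\int\log P_sv\,\d\mu\ge-I(\mu)$ over $[0,h]$, and approximate $e^f$ uniformly by functions $v$ as in the definition of $I$.

For $\lambda\in\MM_1(G)$ let $\Psi(\lambda)$ be the minimum of $\Ent(q|\mu\otimes P_h)$ over couplings $q$ of $\mu$ and $\lambda$. Put $\Psi=\infty$ on all other finite signed measures. The function $\Psi$ is convex and its level sets are weakly compact, so it is lower semicontinuous in the duality with $C_0(G)$. By the Gibbs variational formula, its conjugate is $f\mapsto\int\log P_he^f\,\d\mu$. The Fenchel--Moreau theorem and \eqref{Ih} give $\Psi(\mu)\le hI(\mu)$.

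Let $\varrho$ be the density of a minimizing coupling with respect to $\mu\otimes P_h$. Define $Q_h$ by its density $\prod_{i<n}\varrho(X_{ih},X_{(i+1)h})$ with respect to $\P_\mu$ on $\GG_{nh}$. Then $Q_h^G=\mu$, the law $Q_h$ is preserved by $\theta_h$, and its entropy on $\GG_{nh}$ is $n\Psi(\mu)\le nhI(\mu)$. In discrete time we are done.

In continuous time the $Q_h$ are tight. Let $Q$ be a limit point as $h\to0$. By lower semicontinuity at times that are not fixed jumps, $Q\ll\P_\mu$ on each $\GG_T$. So $Q$ has no fixed jumps. Therefore the entropy bound at integer times passes to the limit, and so does the invariance under dyadic shifts. Right continuity of paths gives stationarity. Passing to increments can only decrease entropy, so $H(Q^\circ)\le I(\mu)$, and (i) gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map sending $(\{\wt Q_j\},\nu)$ to the collection of orbits of the $Q_j^G$ is continuous by Theorem \ref{compact}(ii), and it sends $\wt R_t$ to $\wt L_t$. By the contraction principle it remains to minimize $\wt H$ over the preimage of $\xi=\{\wt\alpha_j\}$.

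If $\zeta$ lies in the preimage and $\wt H(\zeta)<\infty$, then $\xi$ is admissible. By Lemmas \ref{H} and \ref{contr}(i),
\[
H(\nu)\ge\sum_jH(Q_j^\circ)\ge\sum_jI(\alpha_j).
\]
Conversely, suppose $\wt I(\xi)<\infty$. Choose stationary $Q_j$ with $Q_j^G=\alpha_j$ and $H(Q_j^\circ)=I(\alpha_j)$, and put $\nu=\sum_jQ_j^\circ+(1-\sum_j|\alpha_j|)\P$. Then $H(\nu)=\sum_jI(\alpha_j)$.
\end{proof}

\begin{remark}\label{drift}
For standard Brownian motion, $I(\alpha)=I_0(\alpha):=\frac12\|\nabla\sqrt{\d\alpha/\d x}\|_2^2$ by \cite{DV}. Now add a drift $b$. A stationary process with integrable increments has increments of mean zero. So Girsanov's formula and Lemma \ref{contr} give $I(\alpha)=I_0(\alpha)+\frac12|b|^2|\alpha|$. Every probability measure costs at least $|b|^2/2$, while the empty collection costs nothing. Thus, unlike in \cite{MV}, $\wt I$ need not be the lower semicontinuous envelope of $I$.
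\end{remark}

\subsection{Rescaled walks, pair measures and several paths.}
The process may also vary with $t$.

\begin{theorem}\label{array}
Let $\P$ be a L\'evy process with $S=G$. For each $n$ let $\P_n$ be the law of a L\'evy process, or of a random walk that steps at the multiples of $h_n$ and is constant in between, where $h_n\to0$. Suppose $\P_n\weak\P$, and let $t_n\to\infty$ arbitrarily. Under $\P_n$, the orbits $\wt R_{t_n}$ and $\wt L_{t_n}$ satisfy the LDP with speed $t_n$ and with the rate functions $\wt H$ and $\wt I$ of $\P$.
\end{theorem}

\begin{proof}
It suffices to establish Proposition \ref{upper} and Lemma \ref{strat} under $\P_n$ with $t=t_n$. The rest of the argument is unchanged.

For Proposition \ref{upper}, put $\bar\P_n=\frac1{t_n}\int_0^{t_n}\vartheta_s\P_n\,\d s$. For a walk, $\vartheta_s\P_n$ depends only on $s$ modulo $h_n$. So in either case $\bar\P_n\weak\P$. Increments over disjoint intervals are independent under $\P_n$. Hence joint convexity gives \eqref{avg} for the entropy of $\bar\nu_n$ relative to $\bar\P_n$ on $\GG_T$. Tightness and the bound $H(\bar\nu)\le c$ follow as before, by joint lower semicontinuity. The order constraint is void.

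For Lemma \ref{strat}, round all times up to multiples of $h_n$ in the case of a walk. For fixed $u$, the paths stopped at the rounded time converge in law to $X^u$. The events used in the proof of the lemma are open conditions on the stopped path, since $c_r$ is upper semicontinuous. So their $\P_n$-probabilities are asymptotically at least their $\P$-probabilities. This gives (a).

For (c), fix $u\ge1/\eps$ with $\P(C(u,\eps))>e^{-u(H(\nu)+\eps)}$, and require this event in $k=\lfloor wt_n/u\rfloor$ consecutive blocks. The norm and $c_r$ are convex, and $c_r$ is left invariant. So the goal is achieved with accuracy $O(\eps)$.

For (b) we must keep the errors from accumulating. Choose an open ball $W\subset B_\eps$ around $\id$ and $\eps'\le\eps$ such that $B_{\eps'}\subset W$ and
\[
\|xyx^{-1}Q'-Q\|<\eps\qquad\text{whenever }y\in W,\ \|Q'-Q\|<\eps' .
\]
Since $S=G$ and $\overline W\,\overline W$ is compact, there are $\delta>0$ and times $s_1,\dots,s_l$ with the following property. For all large $n$ and every $y\in\overline W\,\overline W$, some $s_i$ satisfies $\P_n(yX_{s_i}\in W)\ge\delta$. Now fix $u$ such that
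\[
\P(A(u,\eps'))>e^{-u(H(Q^\circ)+\eps)},\qquad 1+\max_is_i+\log(1/\delta)\le\eps u .
\]
Repeat the following cycle $k=\lfloor wt_n/u\rfloor$ times: require that the next increments lie in $A(u,\eps')$, and then return to $W$ in the appropriate time $s_i$. For large $n$ this has probability at least $e^{-ku(H(Q^\circ)+2\eps)}$. The total time lies in $[ku,ku(1+\eps)]$ and takes at most $(k+1)^l$ values. So we can fix its value $u_n$ at a polynomial cost. Every cycle starts in $W$. Hence on the resulting event $X_{u_n}\in W$ and $\|R_{u_n}(xX)-Q\|=O(\eps)$.
\end{proof}

\begin{remark}
Let $(Z_k)$ be any random walk on $\R^d$ with mean zero and identity covariance. By Donsker's theorem and Theorem \ref{array}, the orbit of $\frac1n\sum_{k<n}\delta_{Z_k/a_n}$ satisfies the Brownian LDP of \cite{MV} with speed $n/a_n^2$ in the whole range $1\ll a_n\ll\sqrt n$. No further moments are needed. Walks attracted to a stable process with $S=\R^d$ are covered in the same way.

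The condition $S=G$ cannot simply be dropped from Theorem \ref{array}. If $(W_t)$ is a linear Brownian motion, the processes $(W_t,\eps_nt)$ in $\R^2$ converge to $(W_t,0)$ as $\eps_n\to0$. But if $\eps_nt_n\to\infty$, their occupation measures disintegrate for every path.
\end{remark}

The next corollary gives the pair principle of \cite{EP} without its assumptions, in a space that also records the law of the steps.

\begin{cor}
For any random walk, the orbit of $\frac1n\sum_{k<n}\delta_{(X_k,X_k^{-1}X_{k+1})}$ satisfies the LDP in $\XX(G)$ with speed $n$. The rate of $(\{\wt q_j\},\nu)$ is
\[
\sum_j\Ent\big(q_j\,\big|\,q_j^G\otimes\pi_1\big)+\Ent\big(\nu_0\,\big|\,|\nu_0|\pi_1\big),\qquad\nu_0=\nu-\sum_jq_j^\circ,
\]
provided that $x$ and $xm$ have the same law under each $q_j(\d x,\d m)$ and the orbits of the $q_j^G$ form an admissible collection. Otherwise it is infinite.
\end{cor}

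\begin{proof}
Contract Theorem \ref{process}. The stated value is achieved by taking the stationary Markov chains defined by the $q_j$, together with independent steps of law $\nu_0/|\nu_0|$ for the remaining mass.

For the converse we use additivity of $H$, the inequality $H\ge H_1$ for the remaining mass, and the following bound for the pieces. Let $Q$ be a stationary probability measure under which $(X_0,X_0^{-1}X_1)$ has law $q$. For $f\in C_c(G^2)$ put $\phi(x,m)=f(x,m)-\log\int e^{f(x,m')}\pi_1(\d m')$. The proof of Lemma \ref{contr}(i) applies to this $\phi$ with $C=1$. With Jensen's inequality it gives
\[
H(Q^\circ)\ge\int\phi\,\d q\ge\int f\,\d q-\log\int e^f\,\d(q^G\otimes\pi_1).
\]
The supremum over $f$ is $\Ent(q|q^G\otimes\pi_1)$.
\end{proof}

Marks can also label different paths. For Brownian motions, a principle of the following form is \cite[Proposition 1.5]{Park}.

\begin{cor}
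Let $X^1,\dots,X^p$ be independent processes as above, with the same time set, each with $S=G$. Let $I_1,\dots,I_p$ be their Donsker--Varadhan functionals. The orbit of $\frac1p\sum_iL_t^i\otimes\delta_i$ satisfies the LDP in $\XX(\{1,\dots,p\})$ with speed $t$. The rate of a point with pieces $\frac1p\sum_i\alpha_j^i\otimes\delta_i$ is $\sum_{i,j}I_i(\alpha_j^i)$ if $\nu$ is uniform, and is infinite otherwise.
\end{cor}

\begin{proof}
Consider $\frac1p\sum_iR_t^i\otimes\delta_i$, with marks in $\Omega_0\times\{1,\dots,p\}$. Apply Step 1 of Proposition \ref{upper} to the process $(X^1,\dots,X^p)$ on $G^p$. Its law is a product, so the specific entropies of the $p$ marginals of the limit add up to at most $c$. Step 2 and Lemma \ref{contr}(i) then yield a limit point with $\sum_{i,j}I_i(\alpha_j^i)\le c$.

For the lower bound, lift each $\alpha_j^i$ by Lemma \ref{contr}(ii), and reduce as in Proposition \ref{lower} to finitely many ergodic components. Since $S=G$, the decomposition \eqref{step1} can be achieved with any translates $b_j$. Use the same widely separated $b_j$ for all $p$ paths, multiply the probabilities, and apply Lemma \ref{test}(iii). The LDP follows from these two statements as in the proof of Theorem \ref{process}.
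\end{proof}

\section{Application: localization of path measures with singular interaction}\label{S5}

Let $\P$ be a L\'evy process for which $S$ is not compact. For Borel $Y:G\to\R$ define the Kato seminorm
\[
\|Y\|_K=\sup_{x\in G}\E\int_0^1|Y(xX_s)|\,\d s .
\]
Let $V$ be Borel with $V(x)=V(x^{-1})$. Assume that $\|V-V_n\|_K\to0$ for some $V_n\in C_c(G)$ with the same symmetry. No sign condition is imposed. Put
\[
\VV(\xi)=\sum_j\iint V(x^{-1}y)\,\alpha_j(\d x)\alpha_j(\d y),\qquad\d\widehat\P_t=\frac1{Z_t}\,e^{t\VV(L_t)}\,\d\P ,
\]
where $Z_t$ is the normalizing constant, and let
\[
\rho_1=\sup\{\VV(\mu)-I(\mu):\mu\in\MM_1(G)\text{ ordered},\ I(\mu)<\infty\},\qquad\rho=\max(\rho_1,0).
\]

\begin{theorem}\label{tube}
We have $\frac1t\log Z_t\to\rho$. Under $\widehat\P_t$ the orbits $\wt L_t$ satisfy the LDP in $\XX$ with rate function $\rho+\wt I-\VV$, understood to be infinite where $\wt I$ is. Its zero set $\mathfrak m$ consists of the orbits of the ordered probability measures with $\VV(\mu)-I(\mu)=\rho$, together with the empty collection if $\rho=0$. In particular:
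\begin{enumerate}
\item[(i)] If $\rho_1>0$, the maximizers form a nonempty compact set modulo translations, and $\widehat\P_t(\wt L_t\notin U)$ decays exponentially for every weak neighborhood $U$ of this set.
\item[(ii)] If $\rho_1<0$, then $L_t$ totally disintegrates in $\widehat\P_t$-probability.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: removing the singularity.} Let $\VV_n$ be the functional associated with $V_n$; it is continuous on $\XX$. Put $Y=|V-V_n|$ and $\kappa=\|Y\|_K$. Khas'minskii's lemma \cite{Kh} states that
\[
\sup_x\E\exp\Big\{\lambda\int_0^1Y(xX_s)\,\d s\Big\}\le(1-\lambda\kappa)^{-1}\qquad\text{if }0\le\lambda\kappa<1 .
\]
As in \cite{MV}, we order the two times and apply Jensen's inequality and the Markov property. For $0\le2\lambda\kappa<1$ this gives
\begin{equation}\label{sup}
\E e^{\lambda t|\VV-\VV_n|(L_t)}\le\frac1t\int_0^t\E\exp\Big\{2\lambda\int_s^tY(X_s^{-1}X_u)\,\d u\Big\}\d s\le(1-2\lambda\kappa)^{-\lceil t\rceil}.
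\end{equation}
Next let $I(\mu)<\infty$, and take $Q$ from Lemma \ref{contr}(ii). Apply \eqref{ent} on $\GG_1$ to $\lambda\int_0^1Y(x^{-1}X_s)\,\d s$, with $\lambda\kappa\le1/2$. We obtain $\int Y(x^{-1}y)\mu(\d y)\le2\kappa(I(\mu)+1)$ for every $x$. Summing over the pieces,
\begin{equation}\label{form}
|\VV(\xi)-\VV_n(\xi)|\le2\kappa\big(\wt I(\xi)+1\big)\qquad\text{whenever }\wt I(\xi)<\infty .
\end{equation}

By \eqref{sup} the $\VV_n(L_t)$ are exponentially good approximations of $\VV(L_t)$. By \eqref{form}, $\VV_n\to\VV$ uniformly on the level sets of $\wt I$. These are the hypotheses of the approximate contraction principle \cite[Theorem 4.2.23]{DZ}. So $(\wt L_t,\VV(L_t))$ satisfies the LDP with rate $\wt I$ on the graph of $\VV$ and infinite rate elsewhere. The bound \eqref{sup} also gives the moment condition in Varadhan's lemma. Hence for continuous $F$ on $\XX$,
\[
\lim_{t\to\infty}\frac1t\log\E e^{t(F+\VV)(\wt L_t)}=\sup_{\wt I<\infty}\big(F+\VV-\wt I\big).
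\]
By \eqref{form}, $\VV$ is continuous on the level sets of $\wt I$ and $|\VV|\le\frac12\wt I+C$. So $\wt I-\VV$ has compact level sets. The Laplace principle just obtained is therefore equivalent to the LDP under $\widehat\P_t$ with rate $\sup(\VV-\wt I)+\wt I-\VV$.

\textbf{Step 2: the maximizers.} Every $\mu\in\MM_1(G)$ has $I(\mu)>0$. Otherwise $\P_\mu$ would be stationary by Lemma \ref{contr}(ii), contradicting Lemma \ref{escape}. A piece $p\mu$, with $\mu$ an ordered probability measure of finite cost, contributes $p\,(p\VV(\mu)-I(\mu))$ to $\VV-\wt I$. The affine function $p\mapsto p\VV(\mu)-I(\mu)$ is negative at $0$ and at most $\rho$ at $1$. So it is strictly less than $\rho$ for $p<1$.

It follows that $\VV-\wt I\le\rho$, with strict inequality as soon as some piece has mass less than one. The empty collection gives the value $0$, and single probability measures give the supremum $\rho_1$. This identifies $\sup(\VV-\wt I)=\rho$ and the set $\mathfrak m$. The set $\mathfrak m$ is nonempty and compact, being the zero set of the rate function. Statement (i) now follows from Theorem \ref{compact}(iii), and (ii) from \eqref{conc}.
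\end{proof}

\begin{remark}
For the isotropic $\gamma$-stable process on $\R^d$, $0<\gamma\le2$, we have $\sup_x\E|x+X_s|^{-p}\le Cs^{-p/\gamma}$ when $0<p<d$. So the theorem applies to $V(x)=|x|^{-p}$ for all $0<p<\min(\gamma,d)$. This range is optimal, because for larger $p$ one has $\E\VV(L_t)=\infty$ and hence $Z_t=\infty$.
\end{remark}

\begin{remark}
Take Brownian motion in $\R^3$ with drift $b$, and $V(x)=1/|x|$. Let $\rho_0>0$ be the value of $\rho_1$ for $b=0$. By Lieb's theorem \cite{L}, its maximizer $\mu_0$ is unique up to translation. By Remark \ref{drift}, $\rho_1=\rho_0-|b|^2/2$. If $|b|^2<2\rho_0$, then $\wt L_t\to\wt\mu_0$ in $\widehat\P_t$-probability, and the drift has no effect on the limiting shape. If $|b|^2>2\rho_0$, the occupation measure totally disintegrates. The case $b=0$ is \cite[Theorem 5.1]{MV}.
\end{remark}

\end{document}
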